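\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Lower envelope for the fixed point equation]{Stochastic fixed point equation: a short proof of the lower envelope theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic fixed point equation, local dependence measure, lower envelope, Fleming-Viot type process}
\subjclass[2020]{60H25, 60J05, 60F15}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burdzy, Ko\l{}odziejek and Tadi\'c on the lower envelope of the sequence $X_n=A_nX_{n-1}+B_n$ with nonnegative, possibly dependent, coefficients. It rests on two elementary lemmas, which also determine the left tail of the solution to $X\stackrel{d}{=}AX+B$. We deduce their Law of the Iterated Logarithm for a Fleming-Viot type process, and we give a second, pathwise, proof of that law.
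\end{abstract}

\maketitle

\section{Introduction}

Two Brownian particles move in $(0,\infty)$, and a particle that reaches $0$ jumps to the position of the other one. The question of how fast this Fleming-Viot type process grows led Burdzy, Ko\l{}odziejek and Tadi\'c \cite{IED,BKT} to the stochastic fixed point equation
\begin{equation}\label{eq:sfpe}
X\stackrel{d}{=}AX+B,\qquad X\text{ independent of }(A,B),
\end{equation}
with $A,B\geq0$, and to the Markov chain
\begin{equation}\label{eq:chain}
X_n=A_nX_{n-1}+B_n,\qquad n\geq1,
\end{equation}
driven by independent copies $(A_n,B_n)$ of $(A,B)$. The classical theory of \eqref{eq:sfpe}, surveyed in \cite{BDM}, deals mostly with large values of $X$. Here the small values matter.

In \cite{BKT} the pair $(A,B)$ is described by its ``local dependence measure'' $g$, taken on a scale $H$ which is regularly varying at $0$ with index $-\rho$. The function $g$ determines a constant $\lambda^\ast$; see Definition \ref{def:ldm}. The main general result of that paper, \cite[Thm.~6.1]{BKT}, says that if $X_0=0$, $\E[\log A]<0$, $\E[\log^+B]<\infty$, $g(0)>0$ and $\lambda^\ast\in(0,\infty)$, then
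\begin{equation}\label{eq:main}
\liminf_{n\to\infty}\frac{X_n}{H^{-1}(\log n)}=(\lambda^\ast)^{1/\rho},\quad\text{a.s.}
\end{equation}
It relies on the left tail asymptotics of $X$ \cite[Thm.~4.1]{BKT}, and it is applied to prove a Law of the Iterated Logarithm (LIL) for the particle system \cite[Thm.~7.1]{BKT}. We will prove \eqref{eq:main}, the tail asymptotics and the LIL without using any result of \cite{BKT}. Statement numbers refer to the arXiv version of that paper.

The original proof of \eqref{eq:main} develops a Legendre-type transform of $g$, studies its iterates, and compares $X$ with specially constructed random variables. It then combines the conditional Borel-Cantelli lemma, Kronecker's lemma and an ergodic lemma for subsequences, along a sequence of times built in an appendix. Le Bihan and Ko\l{}odziejek \cite{LK} adapted this method to right tails and upper envelopes. We know of no other proof of \eqref{eq:main} in this generality.

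Our proof needs none of these tools. We apply \eqref{eq:sfpe} once, directly to the lower decay rate of the tail, and this bounds the rate by $\lambda^\ast$. A telescoping product shows that a short block of coefficients can bring the chain from a fixed level down to $\eps$ at the right cost. Finally, we pass to the stationary chain and look at the \emph{last} successful block in a long time window. The event that a given block is the last successful one is independent of the state in which the chain enters it.

Several ingredients are borrowed. The descent through a geometric sequence of levels comes from \cite[Lemmas 4.5 and 6.3]{BKT}, and slicing according to the size of $X/\eps$ comes from the proof of \cite[Thm.~3.9]{BKT}. The reduction of the particle system to \eqref{eq:chain} is also taken from \cite{BKT}. Decomposing a union according to the last event that occurs is the classical device behind the Feller-Chung lemma; see \cite{CT}.

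\subsection{Organization of the paper}
Section \ref{sec:prelim} contains definitions and standard facts. In Section \ref{sec:tail} we prove the two lemmas and find the left tail of $X$. In Section \ref{sec:envelope} we prove \eqref{eq:main}, under slightly weaker assumptions. Section \ref{sec:FV} gives two proofs of the LIL. The first applies \eqref{eq:main}. The second uses Strassen's theorem and can be read without Sections \ref{sec:prelim}--\ref{sec:envelope}.

\section{Local dependence measure and standard facts}\label{sec:prelim}

Throughout, $A,B\geq0$ and $\P(B>0)>0$. The random maps $\Psi_n(x)=A_nx+B_n$ are i.i.d.\ and nondecreasing, and $X_n=\Psi_n\circ\dots\circ\Psi_1(X_0)$, where $X_0\geq0$ is independent of these maps.

Let $H$ be regularly varying at $0$ with index $-\rho<0$, so that $H(\eps y)/H(\eps)\to y^{-\rho}$ as $\eps\to0^+$, for every $y>0$. We recall some facts from \cite[Ch.~1]{BGT}. Passing to an asymptotically equivalent function, we may assume that $H$ is positive, continuous and strictly decreasing on $(0,\infty)$. Its inverse $H^{-1}$ is regularly varying at $\infty$ with index $-1/\rho$, and
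\begin{equation}\label{eq:power}
H(\eps)\geq\eps^{-\rho/2}\quad\text{for small }\eps>0.
\end{equation}

For $y\geq0$ and $\eps>0$ let
\[
p_y(\eps)=\P(\eps Ay+B<\eps)=\P(Ay+B/\eps<1).
\]
This is nonincreasing in $y$ and nondecreasing in $\eps$.

\begin{defin}[\cite{BKT}]\label{def:ldm}
The $(\rho,H)$-local dependence measure of $(A,B)$ is the function
\[
g(y)=\lim_{\eps\to0^+}\frac{-\log p_y(\eps)}{H(\eps)}\in[0,\infty],\qquad y\geq0,
\]
provided that these limits exist. In that case we put
\[
\lambda^\ast=\inf_{y>1}\frac{g(y)}{1-y^{-\rho}}.
\]
\end{defin}

In Sections \ref{sec:tail} and \ref{sec:envelope} we assume that $g$ exists. It is nondecreasing, so $\lambda^\ast\geq g(1)\geq g(0)$. The condition $g(0)>0$ implies both $g(1)>0$ and $\P(B>0)=1$.

Suppose that
\begin{equation}\label{eq:moments}
\E[\log A]<0\qquad\text{and}\qquad\E[\log^+B]<\infty.
\end{equation}
By the Law of Large Numbers, $A_1\cdots A_n\to0$ exponentially fast and $\log^+B_n=o(n)$, a.s. Hence $\sum_{k\geq1}A_1\cdots A_{k-1}B_k$ converges, and its law is a nonnegative solution to \eqref{eq:sfpe}.

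\section{Left tail of the solution}\label{sec:tail}

\begin{thm}\label{thm:tail}
Suppose that $g(1)>0$ or $\lambda^\ast=0$. If $X\geq0$ is a solution to \eqref{eq:sfpe} then
\[
\lim_{\eps\to0^+}\frac{-\log\P(X<\eps)}{H(\eps)}=\lambda^\ast.
\]
\end{thm}

We prove one lemma for each inequality.

\begin{lemma}\label{lem:upper}
If $g(1)>0$ and $X\geq0$ is a solution to \eqref{eq:sfpe} then
\[
\ell:=\liminf_{\eps\to0^+}\frac{-\log\P(X<\eps)}{H(\eps)}\geq\lambda^\ast.
\]
\end{lemma}

\begin{proof}
We may assume that $\ell<\infty$. Write $F(x)=\P(X<x)$, with $F(\infty)=1$. Fix $k\geq1$ and define $1=y_0<y_1<\dots<y_k=\infty$ by $y_j^{-\rho}=1-j/k$. Split the event $\{AX+B<\eps\}$ according to whether $X<\eps$ or $\eps y_j\leq X<\eps y_{j+1}$. By \eqref{eq:sfpe},
\[
F(\eps)\leq\P(B<\eps)F(\eps)+\sum_{j=0}^{k-1}p_{y_j}(\eps)F(\eps y_{j+1}).
\]
Since $\P(B<\eps)\to\P(B=0)<1$, we get $F(\eps)\leq C\max_{j<k}p_{y_j}(\eps)F(\eps y_{j+1})$ for small $\eps$, with $C$ independent of $\eps$. Taking logarithms and using the regular variation of $H$, we obtain
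\[
\ell\geq\min_{0\leq j<k}\bigl\{g(y_j)+\ell\,y_{j+1}^{-\rho}\bigr\}.
\]
In other words, there is $j=j(k)$ such that
\[
g(y_j)\leq\ell\,(j+1)/k.
\]
The left hand side is at least $g(1)>0$, so $j(k)\to\infty$ as $k\to\infty$. For $j\geq1$ it is also at least $\lambda^\ast j/k$, by the definition of $\lambda^\ast$. Hence $\lambda^\ast\leq\ell\,(1+1/j(k))\to\ell$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $c>\lambda^\ast$, $M\geq0$ and $m=m(\eps)=\lceil H(\eps)^{1/2}\rceil$. For all small $\eps>0$,
\[
\P\bigl(\Psi_m\circ\dots\circ\Psi_1(M)<\eps\bigr)\geq e^{-cH(\eps)}.
\]
\end{lemma}

\begin{proof}
Choose $b\in(\lambda^\ast,c)$ and $y>1$ with $g(y)<b(1-y^{-\rho})$. Since $H(t)-H(ty)\sim(1-y^{-\rho})H(t)$ as $t\to0^+$, there is $t_0>0$ such that $-\log p_y(t)\leq b(H(t)-H(ty))$ for $t\leq t_0$. For $t>t_0$ we have $p_y(t)\geq\kappa:=p_y(t_0)>0$. Thus
\begin{equation}\label{eq:step}
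p_y(t)\geq\kappa\,e^{-b(H(t)-H(ty))}\qquad\text{for all }t>0.
\end{equation}
By \eqref{eq:power}, $\eps y^m\geq M$ for small $\eps$. The event in the lemma then occurs whenever $\Psi_k(\eps y^{m-k+1})<\eps y^{m-k}$ for all $k=1,\dots,m$. These $m$ events are independent, and the exponents in \eqref{eq:step} telescope. So the probability in question is at least
\[
\prod_{i=0}^{m-1}p_y(\eps y^i)\geq\kappa^me^{-bH(\eps)}.
\]
This is at least $e^{-cH(\eps)}$ for small $\eps$, because $m=o(H(\eps))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
The lower limit is at least $\lambda^\ast$ by Lemma \ref{lem:upper}, or trivially if $\lambda^\ast=0$. For the upper limit, let $c>\lambda^\ast$, take $X_0\stackrel{d}{=}X$ and fix $M$ with $\P(X\leq M)>0$. By Lemma \ref{lem:descent}, for small $\eps$,
\[
\P(X<\eps)=\P(X_m<\eps)\geq\P(X\leq M)\,e^{-cH(\eps)}.\qedhere
\]
\end{proof}

The arXiv version of \cite[Thm.~4.1]{BKT} is stated with no condition on $g$, although \cite{LK} quotes the result with technical assumptions. When $\lambda^\ast>0$, its proof uses a number $c>0$ with $\inf_{y>0}\{g(y)+cy^{-\rho}\}>c$, and this forces $g(1)>0$. The following example, which is not used later, shows that some condition is necessary.

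\begin{example}
Let $A=1-U$ and $B=U^2$, with $U$ uniform on $(0,1)$, and let $H(\eps)=\eps^{-2}$. For small $\eps$ we have $p_y(\eps)\geq\P(U<\eps)=\eps$ if $y\leq1$, and $p_y(\eps)=0$ if $y>1$. Hence $g(1)=0$ and $\lambda^\ast=\infty$. The solution $X$ takes values in $[0,1]$. If $X_0\leq1$, $n=\lceil4\eps^{-1}\log(2/\eps)\rceil$ and $U_1,\dots,U_n\in(\eps/4,\eps/2)$, then $X_n\leq(1-\eps/4)^n+\eps/2<\eps$. So $-\log\P(X<\eps)\leq n\log(4/\eps)=o(H(\eps))$, and the limit in Theorem \ref{thm:tail} is $0$.
\end{example}

\section{Logarithmic lower envelope}\label{sec:envelope}

The next theorem contains \cite[Thm.~6.1]{BKT}, since $g(1)\geq g(0)$.

\begin{thm}\label{thm:envelope}
Suppose that \eqref{eq:moments} holds and $g(1)>0$. Then for every $X_0\geq0$,
\[
\liminf_{n\to\infty}\frac{X_n}{H^{-1}(\log n)}=(\lambda^\ast)^{1/\rho},\quad\text{a.s.}
\]
\end{thm}

Let $X\geq0$ be the solution to \eqref{eq:sfpe} constructed in Section \ref{sec:prelim}. We first treat the stationary chain, under the assumptions of the theorem.

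\begin{lemma}\label{lem:io}
Suppose that $X_0\stackrel{d}{=}X$. Fix $a>0$ and let $\eps_n=H^{-1}(a^{-1}\log n)$ for large $n$.

(i) If $a<\lambda^\ast$ then $\P(X_n<\eps_n\text{ i.o.})=0$.

(ii) If $a>\lambda^\ast$ then $\P(X_n<\eps_n\text{ i.o.})=1$.
\end{lemma}

\begin{proof}
Every $X_n$ has the law of $X$. Fix $c$ strictly between $a$ and $\lambda^\ast$, and note that $e^{-cH(\eps_n)}=n^{-c/a}$.

(i) By Lemma \ref{lem:upper}, $\P(X_n<\eps_n)\leq n^{-c/a}$ for large $n$. Since $c>a$, the Borel-Cantelli lemma applies.

(ii) Fix $M>0$. For large $N$ let $m=m(\eps_{2N})=O(\sqrt{\log N})$ be as in Lemma \ref{lem:descent}, and put $K=\lfloor N/m\rfloor$ and $n_k=N+km$. The events
\[
E_k=\bigl\{\Psi_{n_k}\circ\dots\circ\Psi_{n_{k-1}+1}(M)<\eps_{2N}\bigr\},\qquad k=1,\dots,K,
\]
are independent, and each has probability at least $(2N)^{-c/a}$ by Lemma \ref{lem:descent}. Since $c<a$,
\[
\P(E_1\cup\dots\cup E_K)\geq1-\exp\bigl(-K(2N)^{-c/a}\bigr)\to1,\qquad N\to\infty.
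\]
The events $L_k=E_k\setminus\bigcup_{j>k}E_j$ partition this union. Each $L_k$ depends only on the maps $\Psi_n$ with $n>n_{k-1}$, so it is independent of $X_{n_{k-1}}$. On $L_k\cap\{X_{n_{k-1}}\leq M\}$ we have $X_{n_k}<\eps_{2N}\leq\eps_{n_k}$. Therefore
\begin{align*}
\P(X_n<\eps_n\text{ for some }n>N)&\geq\sum_{k=1}^K\P(L_k)\,\P(X_{n_{k-1}}\leq M)\\
&=\P(E_1\cup\dots\cup E_K)\,\P(X\leq M).
\end{align*}
Let $N\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:envelope}]
Since $\eps_n\sim a^{1/\rho}H^{-1}(\log n)$, Lemma \ref{lem:io}, applied to rational $a$, proves the theorem for the stationary chain. Two chains driven by the same maps, and started from $X_0$ and $X_0'$, differ at time $n$ by $A_1\cdots A_n|X_0-X_0'|$. This tends to $0$ exponentially fast, a.s., whereas $H^{-1}(\log n)\geq1/n$ for large $n$, by \eqref{eq:power}. So the lower limit does not depend on $X_0$.
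\end{proof}

\section{Iterated logarithm for the Fleming-Viot type process}\label{sec:FV}

Let $W=(W_1,W_2)$ be a planar Brownian motion with $W(0)=(1,1)$. Set $T_0=0$ and $Y_0=1$. After time $T_{n-1}$, the two particles are at
\[
Y_{n-1}+W_i(t)-W_i(T_{n-1}),\qquad i=1,2,
\]
until the first time $T_n$ at which one of these numbers vanishes. The other number at that time is $Y_n$. It is known that $T_n\to\infty$, a.s.\ \cite{GK}; this also follows from \eqref{eq:Tgrowth} below. Put $\psi(t)=\sqrt{2t\log\log t}$.

\begin{thm}[{\cite[Thm.~7.1]{BKT}}]\label{thm:LIL}
With probability one, $\limsup_{n\to\infty}Y_n/\psi(T_n)=1$.
\end{thm}

\subsection{Proof based on the lower envelope}
As in \cite{BKT}, let
\[
X_n=\frac{T_n}{Y_n^2},\qquad A_n=\frac{Y_{n-1}^2}{Y_n^2},\qquad B_n=\frac{T_n-T_{n-1}}{Y_n^2}.
\]
Then \eqref{eq:chain} holds with $X_0=0$. By the strong Markov property and scaling, the pairs $(A_n,B_n)$ are independent copies of $(A,B)=(Y_1^{-2},T_1Y_1^{-2})$.

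Let $\tau_i$ be the hitting time of $0$ by $W_i$. The reflection principle \cite[Sec.~2.8]{KS} gives, for $t,u>0$,
\begin{align*}
\P(\tau_2\in dt)&=(2\pi t^3)^{-1/2}e^{-1/(2t)}\,dt,\\
\P(W_1(t)\in du,\ \tau_1>t)&=(2\pi t)^{-1/2}\bigl(e^{-(u-1)^2/(2t)}-e^{-(u+1)^2/(2t)}\bigr)\,du.
\end{align*}
Multiply these formulas, integrate over $t<s$, and double the result, since either particle may be the first to reach $0$. With $q(u)=(1+(u-1)^2)/2$, this yields
\begin{equation}\label{eq:joint}
\P(Y_1\in du,\ T_1<s)=\frac1\pi\left(\frac{e^{-q(u)/s}}{q(u)}-\frac{e^{-q(-u)/s}}{q(-u)}\right)du.
\end{equation}
Letting $s\to\infty$, we see that $Y_1$ has density $h(u)=8u/(\pi(u^4+4))$, $u>0$.

\begin{lemma}\label{lem:FV}
For $H(\eps)=1/\eps$, the local dependence measure of $(A,B)$ exists, $g(0)=1/4$ and $\lambda^\ast=1/2$.
\end{lemma}

\begin{proof}
Since $q(-u)>q(u)$, the density in \eqref{eq:joint} lies between $h(u)e^{-q(u)/s}$ and $(\pi q(u))^{-1}e^{-q(u)/s}$. So $p_y(\eps)=\P(T_1<\eps(Y_1^2-y))$ lies between two integrals of the form
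\[
\int_{\sqrt y}^\infty\exp\left(-\frac{q(u)}{\eps(u^2-y)}\right)w(u)\,du,
\]
with $w$ positive and integrable. For a finite measure, the $L^{1/\eps}$ norm tends to the $L^\infty$ norm as $\eps\to0^+$. Hence
\[
g(y)=\inf_{u>\sqrt y}\frac{q(u)}{u^2-y}.
\]
In particular, $g(0)=\inf_{u>0}(1/2-1/u+1/u^2)=1/4$. For $1<y<u^2$ we have
\[
(u^2-y)(1-1/y)=u^2+1-y-u^2/y\leq(u-1)^2,
\]
with equality at $y=u$. Therefore $\lambda^\ast=\inf_{u>1}q(u)/(u-1)^2=1/2$.
\end{proof}

\begin{proof}[First proof of Theorem \ref{thm:LIL}]
The formula for $h$ shows that $Y_1^2/2$ is distributed as the modulus of a standard Cauchy variable, whose logarithm is integrable and symmetric. Thus $\E[\log A]=-\log2$ (this value was also found in \cite{BT}). Moreover, $|\log T_1|\leq|\log\tau_1|+|\log\tau_2|$ is integrable, so $\E|\log B|<\infty$. Theorem \ref{thm:envelope} and Lemma \ref{lem:FV} now give
\[
\liminf_{n\to\infty}\frac{T_n\log n}{Y_n^2}=\frac12,\quad\text{a.s.}
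\]
By the Law of Large Numbers, $n^{-1}\log Y_n^2\to\log2$ and $n^{-1}\log B_n\to0$, a.s. Since $T_n=\sum_{k=1}^nB_kY_k^2$, it follows that
\begin{equation}\label{eq:Tgrowth}
n^{-1}\log T_n\to\log2,\quad\text{a.s.}
\end{equation}
Hence $\log\log T_n\sim\log n$, which completes the proof.
\end{proof}

\subsection{Pathwise proof}
Let $\cK$ be the set of absolutely continuous functions $f\colon[0,1]\to\R^2$ with $f(0)=0$ and $\int_0^1|f'(s)|^2\,ds\leq1$. By the Cauchy-Schwarz inequality, every curve in $\cK$ has length at most $1$. We will use the following classical result, in which the starting point of $W$ plays no role.

\begin{thm}[Strassen \cite{Strassen}]\label{thm:Strassen}
With probability one, the sequence of functions $f_N(s)=W(Ns)/\psi(N)$, $N\geq3$, is relatively compact in $C([0,1],\R^2)$ with the uniform norm, and its set of limit points is $\cK$.
\end{thm}

\begin{proof}[Second proof of Theorem \ref{thm:LIL}]
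Fix a path for which $T_n\to\infty$ and the conclusion of Theorem \ref{thm:Strassen} holds. The coordinates of $\Delta_k=W(T_k)-W(T_{k-1})$ are $-Y_{k-1}$ and $Y_k-Y_{k-1}$, in some order. Hence
\begin{equation}\label{eq:incr}
Y_{k-1}\leq|\Delta_k|,\qquad Y_k-Y_{k-1}\leq|\Delta_k|,
\end{equation}
and, by induction on $k\geq1$,
\begin{equation}\label{eq:order}
\max_iW_i(T_k)\leq Y_k,\qquad\min_iW_i(T_k)\leq0.
\end{equation}

\emph{Upper bound.} Fix $m\geq1$. For $n\geq m$, let $\Delta_j$ be the shortest of $\Delta_{n-m+1},\dots,\Delta_n$. By \eqref{eq:incr},
\begin{equation}\label{eq:polygon}
Y_n=Y_{j-1}+\sum_{k=j}^n(Y_k-Y_{k-1})\leq\Bigl(1+\frac1m\Bigr)\sum_{k=n-m+1}^n|\Delta_k|.
\end{equation}
Let $N=\lceil T_n\rceil$. The last sum, divided by $\psi(N)$, is the length of a polygonal line with $m$ sides inscribed in $f_N$. That length is at most $1+2m\operatorname{dist}(f_N,\cK)$, which tends to $1$. Thus $\limsup_nY_n/\psi(T_n)\leq1+1/m$ for every $m$.

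\emph{Lower bound.} Fix $a\in(0,1)$ and let $b=\frac12\sqrt{1-a^2}$. The curve
\[
f(s)=\bigl(as,\ bs(a-s)\bigr)
\]
belongs to $\cK$. Define $n=n(N)$ by $T_n\leq N<T_{n+1}$, and let $N\to\infty$ along a subsequence for which $f_N\to f$ and $T_n/N$ converges to some $s\in[0,1]$. Then $W(T_n)/\psi(N)\to f(s)$. By \eqref{eq:order}, some coordinate of $f(s)$ is nonpositive, so $s=0$ or $s\geq a$.

If $s=0$ then $Y_n=o(\psi(N))$, by the upper bound. The position of the second particle at time $N$ then satisfies
\[
0<\frac{Y_n+W_2(N)-W_2(T_n)}{\psi(N)}\to b(a-1)<0,
\]
which is absurd. So $s\geq a$, and \eqref{eq:order} gives
\[
\frac{Y_n}{\psi(T_n)}\geq\frac{W_1(T_n)}{\psi(N)}\to as\geq a^2.
\]
Since $n(N)\to\infty$ and $a<1$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}
Let $Z(t)$ be the position of the higher particle. For $T_n\leq t<T_{n+1}$ we have $Z(t)\leq Y_n+|W(t)-W(T_n)|$, which adds one side to the polygonal line in \eqref{eq:polygon}. The upper bound, with $N=\lceil t\rceil$, therefore applies to $Z(t)$. Since $Z(T_n)=Y_n$, we obtain $\limsup_{t\to\infty}Z(t)/\psi(t)=1$, a.s. This continuous time LIL was suggested, without proof, in \cite[Sec.~7]{BKT}.
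\end{remark}

\end{document}
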